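\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Cd}{C_{\rm dop}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}

\begin{document}
\title[Classical solutions to an energy-transport model]{Global classical
solutions to a transient energy-transport model for semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy-transport system obtained from the hydrodynamic semiconductor
equations is studied with all its terms: thermodiffusion, convection of energy,
Joule heating, and the self-consistent electric field. It is shown that the
periodic problem in up to three space dimensions has a unique global classical
solution with positive density and temperature. The initial data, the doping
profile, and the applied field may be arbitrarily large. The admissible thermal
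conductivities include the Wiedemann-Franz law with any coefficient, cut off from
below at an arbitrarily small level. The proof combines maximum principles for
Riemann invariants, a doubling estimate derived from the entropy balance, and a
Liouville theorem which allows the diffusion matrix to degenerate.
\end{abstract}

\maketitle


\section{Introduction}

Energy-transport equations describe hot electrons in a semiconductor by balance
laws for their number and their thermal energy. They arise from the Boltzmann
equation in a diffusion limit \cite{BeDe96} and from the hydrodynamic equations in
a relaxation limit \cite{GaNa99}. Mathematically, they form a cross-diffusion
system which degenerates at vacuum and at zero temperature. J\"ungel, Pinnau, and
R\"ohrig \cite{JPR13} pointed out the lack of a global well-posedness theory for
large data. They analyzed a reduced model, in which the time derivative, the
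convective flux, and the Joule heating are absent from the energy equation. In this
paper, we keep these three terms and prove global existence, uniqueness, and
regularity for data of any size.

The electron density $n(x,t)$, the electron temperature $\theta(x,t)$, and the
electric potential $V(x,t)$ solve
\begin{align}
  \pa_t n &= \diver J, \quad J=\na(n\theta)+nE, \label{1.n} \\
  \frac32\pa_t(n\theta) &= \diver\Big(\frac52\theta J+\kappa(n,\theta)\na\theta\Big)
  + J\cdot E+\frac{n}{\tau}(\theta_L(x)-\theta), \label{1.t} \\
  -\lambda^2\Delta V &= n-\Cd(x), \quad E=\na V+E_0
  \quad\mbox{in }\Omega,\ t>0. \label{1.v}
\end{align}
The given quantities are the thermal conductivity $\kappa$, the lattice temperature
$\theta_L$, the doping profile $\Cd$, the relaxation time $\tau>0$, the Debye
length $\lambda>0$, and a constant applied field $E_0\in\R^d$. The domain $\Omega$
is a flat $d$-dimensional torus, $V$ has mean zero, and
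\begin{equation}\label{1.ic}
  n(0)=n_I, \quad \theta(0)=\theta_I\quad\mbox{in }\Omega.
\end{equation}
This system results from the second scaling in \cite[Section 2]{JPR13}. The usual
conductivity is the Wiedemann-Franz law $\kappa=\kappa_0n\theta$. For
$\kappa_0=\frac52$, the energy flux takes the form
$\frac52(\na(n\theta^2)+n\theta E)$ known from kinetic theory.

Let us recall what is known. Weak solutions for large data were constructed in
\cite{DGJ97} for uniformly positive definite diffusion matrices. Degenerate systems
without electric field were treated in \cite{ZaJu15}, and in \cite{FJSZ20} with an
additional background heat capacity and conductivity. These two works leave
uniqueness and regularity open. Even for the reduced model of \cite{JPR13},
uniqueness is proved there only under assumed bounds on the gradients. Global strong
solutions are known close to equilibrium, for energy-transport models
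\cite{ChHs03}, for the Poisson-Nernst-Planck-Fourier system \cite{HLLL20}, and for
the field-free form \eqref{1.free} of our equations \cite{HLT22}. In one dimension,
large initial data can be handled when the relaxation time is small \cite{NiSu11}.
The work closest to ours is that of Lai, Liu, and Tarfulea \cite{LLT20}. For
\eqref{1.free} with $\kappa=\kappa_0n\theta$, they found two products of powers of
$n$ and $\theta$ which obey maximum principles as long as the solution is smooth.
This bounds the density from above, but it excludes neither vacuum nor a blow-up
of the gradients. To our knowledge, global classical solvability for arbitrary data
has not been proved before for a multi-dimensional energy-transport system with
cross-diffusion, Joule heating, and Poisson coupling.

Two difficulties have to be overcome. First, bounded solutions of strongly coupled
parabolic systems need not be regular. Second, our maximum principles bound $n$,
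$1/n$, and $\theta$, but not $1/\theta$, and one eigenvalue of the diffusion matrix
is of the order of $\theta$. Our idea is to treat both problems at once. We
diagonalize the system by a slow variable $u$, with diffusivity of order $\theta$,
and a fast variable $v$, with diffusivity of order one. If $L\ge1$ bounds the
gradients of $\log n$ and $\log\theta$, we show that
$$
  \min\theta\ge cL^{-3/4}, \quad
  \max|\na u|\le C\Big(1+\max|\na v|+\frac{1}{\min\theta}\Big).
$$
Hence, any singularity, including a zero of the temperature, must be visible in
$\na v$. We then rescale around a maximum of $|\na v|$. The limit solves either the
field-free system or a linear heat equation, and in both cases we prove that it is
constant.

We now state the assumptions. Let $\kappa\in C^\infty([0,\infty)^2)$ and set
$i=n\kappa_n/\kappa$ and $j=\theta\kappa_\theta/\kappa$, where subscripts denote
partial derivatives. We suppose that, for some $\kappa_*$, $\kappa^*$, $n_0$,
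$\delta_0>0$,
\begin{equation}\label{1.kappa}
  \begin{aligned}
  & \mbox{(i) }\kappa_*(1+n\theta)\le\kappa\le\kappa^*(1+n+n\theta); \\
  & \mbox{(ii) }0\le i\le 1\mbox{ and }0\le j\le 1; \\
  & \mbox{(iii) }\kappa_\theta/n+\tfrac32 i\ge\tfrac32\mbox{ if }n\ge n_0; \\
  & \mbox{(iv) }\kappa_\theta/n+\tfrac32 i\le\tfrac12-\delta_0
  \mbox{ if }0<n(1+\theta)\le\delta_0.
  \end{aligned}
\end{equation}
Conditions (iii) and (iv) yield the upper and the lower bound for $n$,
respectively. All four conditions hold, for arbitrary $\kappa_0$, $\delta>0$, for
\begin{equation}\label{1.ex}
  \kappa=\kappa_0\chi\big(n\chi(\theta)\big) \quad\mbox{and}\quad
  \kappa=\kappa_0\sqrt{\delta^2+n^2(\theta+\delta)^2}.
\end{equation}
Here, $\chi$ is smooth and convex, equals a positive constant near zero, and
satisfies $\chi(y)=y$ for $y\ge\delta$. The first example is exactly the
Wiedemann-Franz law wherever $\theta\ge\delta$ and $n\theta\ge\delta$. Another
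example is $\kappa=\kappa_0n\theta+\delta(1+n)$ with $0<\kappa_0<\frac12$.
For the data, we require that, for some $0<\alpha<1$,
\begin{equation}\label{1.data}
  n_I,\,\theta_I\in C^{2+\alpha}(\Omega), \quad \theta_L,\,\Cd\in C^\alpha(\Omega),
  \quad n_I,\,\theta_I,\,\theta_L>0, \quad \int_\Omega(n_I-\Cd)dx=0.
\end{equation}

\begin{theorem}[Global existence and uniqueness]\label{thm.ex}
Let $d\le3$, $\tau$, $\lambda>0$, $E_0\in\R^d$, and let \eqref{1.kappa} and
\eqref{1.data} hold. Then \eqref{1.n}-\eqref{1.ic} has a unique global classical
solution with $n>0$ and $\theta>0$ in $\Omega\times[0,\infty)$. It satisfies
$$
  n,\,\theta\in C^{2+\alpha,1+\alpha/2}(\Omega\times[0,T])\quad\mbox{for all }T>0.
$$
If $\kappa\ge\frac52n\theta$, the same is true in every dimension.
\end{theorem}

By even reflection, the theorem also applies to a rectangular device with
$E_0=0$, homogeneous Neumann conditions, and compatible initial data. It does not
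cover Ohmic contacts. It also does not cover the limit $\delta=0$ in \eqref{1.ex},
for which we do not know whether vacuum can form.

The proof relies on the following result. Note that the temperature is not assumed
to be bounded away from zero.

\begin{theorem}[Liouville property]\label{thm.liou}
Let $d\ge1$ and let $\kappa$ satisfy {\rm (i)} and {\rm (ii)} in \eqref{1.kappa}.
Let $(n,\theta)$ be a smooth positive solution to
\begin{equation}\label{1.free}
  \pa_tn=\Delta(n\theta), \quad
  \frac32\pa_t(n\theta)=\diver\Big(\frac52\theta\na(n\theta)+\kappa\na\theta\Big)
  \quad\mbox{in }\R^d\times(-\infty,0]
\end{equation}
such that $n$, $1/n$, $\theta$, $\na\log n$, and $\na\log\theta$ are bounded.
Then $n$ and $\theta$ are constant.
\end{theorem}

Several tools are adapted from earlier work. The maximum principles follow the
method of invariant regions \cite{CCS77} and extend the computation in
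\cite{LLT20}. The doubling estimate combines the logarithmic estimate of Nash
\cite{FaSt86,Nas58} with a choice of scale used for backward Harnack inequalities
\cite{FaSa97}. Scalar subsolutions were used to prove regularity for systems in
\cite{Tro08,Wie92}. The excess decay argument goes back to \cite{GiGi73}, and
relative entropies were employed for this purpose in \cite{BRZ20}.

In Section \ref{sec.deriv}, we derive the equations for $u$ and $v$.
Section \ref{sec.ex} contains the proof of Theorem \ref{thm.ex}.
Theorem \ref{thm.liou} is proved in Section \ref{sec.liou}, independently of
Section \ref{sec.ex}.


\section{Derivation of the diagonal form}\label{sec.deriv}

We write $Q_r=B_r(0)\times(-r^2,0]$ and
$$
  \gamma=\tfrac32, \quad p=n\theta, \quad \rho=\log n, \quad \sigma=\log\theta,
  \quad K=\kappa/p, \quad G=|\na\rho|+|\na\sigma|.
$$
The letters $c$ and $C$ denote positive constants which may change from line to
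line. Only (i) and (ii) in \eqref{1.kappa} are used in this section. With
$a=\rho+\sigma$, equations \eqref{1.n}-\eqref{1.t} become
\begin{align*}
  \pa_t\rho &= \theta(\Delta a+|\na a|^2)+E\cdot\na\rho+\diver E, \\
  \gamma\pa_t\sigma &= \theta\big(\Delta a+|\na a|^2+\tfrac52\na a\cdot\na\sigma\big)
  +\theta K\big(\Delta\sigma+(i\na\rho+(1+j)\na\sigma)\cdot\na\sigma\big) \\
  &\phantom{xx}{}+E\cdot\big(2\na\rho+\tfrac72\na\sigma\big)+\diver E
  +\frac1\theta\Big(|E|^2+\frac{\theta_L-\theta}{\tau}\Big).
\end{align*}
The second-order part of $\pa_t\rho+s\pa_t\sigma$ is a multiple of
$\Delta\rho+s\Delta\sigma$ if
\begin{equation}\label{2.s}
  sK=(s-1)(s+\gamma).
\end{equation}
This equation has the roots $s_+>1$ and $s_-=-\gamma/s_+$. The root $s_+$ increases
with $K$, and $\frac23K\le s_+\le K+1$. By (i) and (ii), $K$ is bounded away from
zero and nonincreasing in $n$ and in $\theta$. Thus, $s_+$ is nonincreasing in both
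variables,
\begin{equation}\label{2.s0}
  s_0:=\inf s_+>1, \quad\mbox{and}\quad s_+\to s_0\quad\mbox{as }n,\theta\to\infty.
\end{equation}
Moreover,
$$
  \mu:=ps_+=\tfrac12\Big(\kappa-\tfrac p2+\sqrt{(\kappa-\tfrac p2)^2+6p^2}\Big)
  \ge\tfrac23\kappa_*
$$
is smooth on the closed quadrant $[0,\infty)^2$.

Let $s$ be either root, $X=\na\rho+s\na\sigma$, and
$\Lambda=\theta(\gamma+s)/\gamma>0$. The two values $\Lambda_\pm$ are the
eigenvalues of the diffusion matrix. We claim that
\begin{equation}\label{2.diag}
  \pa_t\rho+s\pa_t\sigma=\Lambda\big(\diver X+X\cdot(\na\rho+b\na\sigma)\big)
  -\theta(s-1)^2\Gamma|\na\sigma|^2+f,
\end{equation}
where
\begin{align}
  b &= 1+\frac{5s}{2(\gamma+s)}+(1-i)\frac{\gamma(s-1)^2}{s^2+\gamma}, \quad
  \Gamma=\frac{s(s-1)+(s+\gamma)((1-i)s+j)}{s^2+\gamma}, \nonumber \\
  \gamma f &= E\cdot\big((\gamma+2s)X-2s(s-1)\na\sigma\big)+(\gamma+s)\diver E
  +\frac s\theta\Big(|E|^2+\frac{\theta_L-\theta}{\tau}\Big). \label{2.f}
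\end{align}
Indeed, by \eqref{2.s}, $(\pa_t\rho+s\pa_t\sigma-f)/\Lambda$ equals
$$
  \diver X-\na s\cdot\na\sigma+|\na a|^2+\frac{5s}{2(\gamma+s)}\na a\cdot\na\sigma
  +(s-1)\big(i\na\rho+(1+j)\na\sigma\big)\cdot\na\sigma,
$$
and differentiation of \eqref{2.s} gives
$$
  \na s=\frac{s(s-1)(s+\gamma)}{s^2+\gamma}\big((i-1)\na\rho+(j-1)\na\sigma\big).
$$
Inserting $\na\rho=X-s\na\sigma$ and $\na a=X-(s-1)\na\sigma$ leads to
\eqref{2.diag}. By (ii) and \eqref{2.s0}, the coefficients $b_\pm$ and $\Gamma_\pm$
are bounded, and $\Gamma_+\ge c$. For the negative root, we set
$z=-s_-=\gamma p/\mu\in(0,\gamma)$. Since $jK=\kappa_\theta/n$, we have
\begin{equation}\label{2.gam}
  \Gamma_-=\frac{z}{z^2+\gamma}
  \Big(1+z-(1-i)(\gamma-z)+\frac{\kappa_\theta}{n(1+z)}\Big).
\end{equation}

Next, we introduce the Riemann invariants. Fix $n_1\ge1$ and define $u(n,\theta)$
and $v(n,\theta)$ by
\begin{align}
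  & u\mbox{ is constant along }\frac{dn}{d\theta}=\frac{\gamma n^2}{\mu},
  \quad u(n,0)=\log n, \label{2.u} \\
  & v\mbox{ is constant along }\frac{d\theta}{dn}=-\frac{\theta^2}{\mu},
  \quad v(n_1,\theta)=\log\theta. \label{2.v}
\end{align}
In logarithmic variables, these curves solve $d\rho/d\sigma=\gamma/s_+$ and
$d\sigma/d\rho=-1/s_+$, so they exist globally. By smooth dependence on the initial
values, $u$ and $e^v$ are smooth on $(0,\infty)\times[0,\infty)$, and
$e^v=\theta+O(\theta^2)$. Hence, $v-\sigma$, $u_\rho$, and $v_\sigma$ are smooth up
to $\theta=0$, where they equal $0$, $1$, and $1$, respectively. Furthermore,
$u_\rho$, $v_\sigma>0$, and
\begin{equation}\label{2.grad}
  \na u=u_\rho X_-, \quad \na v=v_\sigma X_+/s_+.
\end{equation}
Since $1/s_+$ is nondecreasing in $\rho$ and $\sigma$, the level curves of $u$ in the
$(\rho,\sigma)$-plane move apart as $\sigma$ increases, and those of $v$ move apart
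as $\rho$ decreases. Therefore,
\begin{equation}\label{2.mon}
  u\le\rho, \quad u_\rho\le1, \quad\mbox{and}\quad v_\sigma\le1\mbox{ if }n\le n_1.
\end{equation}
On a level curve of $v$, we have $dp=(1-1/s_+)p\,d\rho$. Thus, $p$ increases with
$n$, and $|d\sigma|\le C|dp|$. Following the curve to $n=0$, we see that
$\Theta(\bar v):=\sup\{\theta:v\le\bar v\}$ is finite and
\begin{equation}\label{2.Theta}
  e^{\bar v}\le\Theta(\bar v)\le\theta e^{Cp}\quad\mbox{whenever }v(n,\theta)=\bar v.
\end{equation}
In particular, $v$ increases from $-\infty$ to $\infty$ along each level curve of
$u$, and $(\rho,\sigma)\mapsto(u,v)$ is a diffeomorphism of $\R^2$.

Finally, suppose that $E$ and $\diver E$ are bounded and that $(n,\theta)$ takes
values in a rectangle $\KK=[n_*,n^*]\times(0,\theta^*]$ with $n_*>0$. On $\KK$, the
functions $e^v$, $z$, $1/s_+$, and $\Lambda_-$ are comparable to $\theta$, while
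$A:=n\Lambda_+=p+\mu/\gamma$ is comparable to one. The Jacobian matrix of
$(\rho,\sigma)\mapsto(u,v)$ and its inverse are bounded, so $G$ is comparable to
$|\na u|+|\na v|$. From \eqref{2.diag} and \eqref{2.grad}, we obtain
\begin{align}
  & |\pa_tu-\Lambda_-\Delta u|\le C(\theta G^2+1/\theta), \label{2.equ} \\
  & n\pa_tv=\diver(A\na v)+B\cdot\na v-h|\na\sigma|^2+F, \label{2.eqv}
\end{align}
where, using $ns_+=\mu/\theta$,
$$
  B=A\Big(\na\log\frac{\mu}{Av_\sigma}+(b_+-1)\na\sigma\Big), \quad
  h=v_\sigma\mu\Big(1-\frac1{s_+}\Big)^2\Gamma_+, \quad F=\frac{nv_\sigma f_+}{s_+}.
$$
Set $D=|\na v|+|\na\sigma|$. By \eqref{2.grad}, $\theta|\na\rho|\le CD$. The smooth
function $\mu/(Av_\sigma)$ is constant on $\theta=0$, so its derivative with
respect to $\rho$ is $O(\theta)$. The vector multiplying $E$ in \eqref{2.f} equals
$(\gamma+2s)\na\rho+\frac72s\na\sigma$. These three facts show that
\begin{equation}\label{2.coef}
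  |B|+|\na p|+\theta G\le CD, \quad c\le h\le C, \quad |F|\le C(G+1/\theta).
\end{equation}
For solutions to \eqref{1.free}, we have $F=0$.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

The proof consists of six steps.

{\em Step 1: Local existence and continuation.}
Since $\Lambda_\pm>0$, the system for $(\rho,\sigma)$ is parabolic in the sense of
Petrovskii, and the linear Schauder and $W^{2,1}_q$ estimates of \cite{Sol65} apply.
The field is of lower order, as $n\mapsto\na V$ is bounded on $L^\infty$ and on
H\"older spaces. The usual contraction argument yields a positive solution of class
$C^{2+\alpha,1+\alpha/2}$ on a maximal interval $[0,T)$, and $\int_\Omega n\,dx$ is
conserved. The difference of two positive classical solutions solves a linear
parabolic system with bounded lower-order terms and zero initial data. This gives
uniqueness.

We use the following consequence of mollifying in $x$ at the scale $|t-t'|^{1/2}$.
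If $\pa_tw=\diver g_1+g_2$ and $\na w$, $g_1$, $g_2$ are bounded, then
\begin{equation}\label{3.time}
  |w(x,t)-w(x,t')|\le C|t-t'|^{1/2}\quad\mbox{for }|t-t'|\le1.
\end{equation}
Suppose that $T<\infty$ and that $\rho$, $\sigma$, and $G$ are bounded on $[0,T)$.
Then the diffusion matrix is H\"older continuous by \eqref{3.time}. The
$W^{2,1}_q$ estimates show that the gradients are H\"older continuous, and the
Schauder estimates allow us to continue the solution beyond $T$.

Hence, we assume that $T<\infty$ and prove these bounds. From now on, constants may
depend on the data, on $T$, and on the solution on $[0,T/2]$.

{\em Step 2: Bounds for $n$, $1/n$, and $\theta$.}
At a spatial maximum of $u$ or $v$, the corresponding vector field satisfies $X=0$
and $\diver X\le0$. At a minimum, $X=0$ and $\diver X\ge0$. Recall that
$\diver E=(\Cd-n)/\lambda^2$.

We begin with an upper bound for $u$. For $n\ge n_0$, \eqref{2.gam} and (iii) imply
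that
\begin{align*}
  (z^2+\gamma)\Big(\frac{\Gamma_-}{z}-\frac1\gamma\Big)
  &= z\Big(1-\frac z\gamma\Big)-(1-i)(\gamma-z)+\frac{\kappa_\theta}{n(1+z)} \\
  &\ge \gamma(1-i)\Big(\frac{1}{1+z}-\Big(1-\frac z\gamma\Big)^2\Big)\ge0,
\end{align*}
since $(1-z/\gamma)^2\le e^{-z}\le1/(1+z)$. Consider a maximum point of $u(t)$ at
which $e^u\ge\max\{n_0,\max\Cd\}$. Because $n\ge e^u$, we have
$\Gamma_-\ge z/\gamma$ and $\diver E\le0$ there. By \eqref{2.diag} and
\eqref{2.mon},
$$
  \pa_tu\le u_\rho\Big(-\frac{z}{\gamma\theta}|E+(1+z)\na\theta|^2
  +\frac{z}{\gamma\tau}\Big)\le\frac1\tau.
$$
Thus, $u\le u^*$ on $[0,T)$ for some constant $u^*$. As the level curves of $u$ have
slope at most $\gamma/s_0$, this gives
\begin{equation}\label{3.rho}
  \rho\le C+(\gamma/s_0)\max\{\sigma,0\}.
\end{equation}

Next, we estimate the field. We have $s_0/\gamma+1/s_0>2-2/d$. Indeed, the
left-hand side is at least $2/\sqrt\gamma>4/3$. If $\kappa\ge\frac52n\theta$, then
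$s_0\ge1+\sqrt{5/2}$, and it exceeds $2$. By \eqref{2.s0}, we can fix
$n_1\ge\max\{1,2\max\Cd\}$ in \eqref{2.v} so large that
$$
  \omega:=\frac{s_0}{\gamma}+\frac{1}{s_1}>2-\frac2d,
  \quad\mbox{where }s_1=\sup_{n,\theta\ge n_1}s_+.
$$
Let $\bar v(t)=\max\{0,\max_{\Omega\times[0,t]}v\}$. At points where $n$ is large,
$\theta\ge n_1$ by \eqref{3.rho}. Following the level curve of $v$ down to $n=n_1$,
we find that $v\ge\sigma+(\rho-\log n_1)/s_1\ge\omega\rho-C$. Hence,
$n\le Ce^{\bar v/\omega}$ everywhere. The gradient of the Green function is bounded
by $C|x-y|^{1-d}$. Splitting the integral at the radius $\|n\|_\infty^{-1/d}$ and
using mass conservation, we obtain $|E|\le C(1+\|n\|_\infty^{1-1/d})$. Therefore,
\begin{equation}\label{3.E}
  1+|E|^2\le Ce^{\beta\bar v(t)}\quad\mbox{in }\Omega\times[0,t],
  \quad \beta=\frac{2-2/d}{\omega}<1.
\end{equation}

We turn to the lower bound for $u$. Fix $t<T$ and set $\Theta=\Theta(\bar v(t))\ge1$.
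Consider a minimum point of $u(t')$, $t'\le t$, at which $e^u\le\eps/\Theta$, where
$\eps>0$ is a small constant. By \eqref{2.u}, $1/n\ge e^{-u}-C\Theta$, so
$n\le2\eps/\Theta$. Thus, $n(1+\theta)\le4\eps$ and $z\le C\eps$. By (iv), the
bracket in \eqref{2.gam} is at most $2z-\delta_0$, so $\Gamma_-\le-cz$. The term
with $|\na\sigma|^2$ in \eqref{2.diag} is now nonnegative. Young's inequality,
\eqref{2.mon}, and $z/\theta\le Cn$ give
$$
  \pa_tu\ge-Cn(1+|E|^2)-C\ge-C,
$$
where the last step follows from \eqref{3.E} and $\Theta\ge e^{\bar v(t)}$.
We conclude that
\begin{equation}\label{3.low}
  n\ge e^u\ge c/\Theta(\bar v(t))\quad\mbox{in }\Omega\times[0,t].
\end{equation}

It remains to bound $\bar v$. Let $(x,t)$ be a point with $v(x,t)=\bar v(t)$, and let
this value be large. Then $\theta\ge1$ at this point, since otherwise \eqref{3.rho}
would bound $n$ and hence $v$. By \eqref{2.Theta} and \eqref{3.low},
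$p\ge ce^{-Cp}$, so $p\ge c$. By (i), $K$ and $s_+$ are bounded at this point.
Since $\Gamma_+\ge c$, \eqref{2.diag} and Young's inequality yield
$$
  \pa_tv\le v_\sigma\Big(\frac{Ce^{\beta\bar v}}{\theta}
  +\frac{\gamma+s_+}{\gamma s_+}\,\frac{\Cd-n}{\lambda^2}\Big).
$$
If $n\le n_1$, then $\theta\ge e^{\bar v}$ and $v_\sigma\le1$, so $\pa_tv\le C$. If
$n\ge n_1$, then $p\ge e^{\bar v}$, and the bracket is at most
$(Ce^{\beta\bar v}-cp)/\theta\le0$. Hence, $\bar v$ is bounded on $[0,T)$.

We have shown that $u_*\le u\le u^*$ and $v\le v^*$ with finite constants. The set
defined by these inequalities lies in a rectangle $\KK$, and $E$ and $\diver E$ are
bounded. Thus, \eqref{2.equ}-\eqref{2.coef} hold on $[0,T)$. We define
$$
  L(t)=1+\max_{\Omega\times[0,t]}G, \quad m(t)=\min_{\Omega\times[0,t]}\theta.
$$

{\em Step 3: Lower bound for $\theta$ in terms of $L$.}
For any smooth function $H(\theta)$, equations \eqref{1.n}-\eqref{1.t} imply that
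\begin{equation}\label{3.H}
  \gamma\pa_t(nH)=\gamma\diver(HJ)+H'\Big(\diver(\theta J+\kappa\na\theta)
  +J\cdot E+\frac n\tau(\theta_L-\theta)\Big).
\end{equation}
We choose $H=\theta^{-l}$ with $l=12d+8$. In $J\cdot E=\na p\cdot E+n|E|^2$, the
second term has a good sign, and we integrate the first one by parts:
\begin{align*}
  \frac\gamma l\frac{d}{dt}\int_\Omega n\theta^{-l}dx
  &\le\int_\Omega\theta^{-l}\Big(-(l+1)\big(\kappa|\na\sigma|^2
  +(J+nE)\cdot\na\sigma\big)+n\diver E+\frac n\tau
  -\frac{n\theta_L}{\tau\theta}\Big)dx \\
  &\le\int_\Omega\theta^{-l}\Big(C+C\theta^2L^2-\frac c\theta\Big)dx
  \le CL^{2(l+1)/3}.
\end{align*}
Here, we have used $|J|\le C(1+\theta L)$, $\kappa\ge\kappa_*$, and Young's
inequality. On the other hand, $\theta\le Cm$ on a ball of radius $c/L$ around the
point where $m$ is attained. Thus, $m^{-l}L^{-d}\le CL^{2(l+1)/3}$, which means that
\begin{equation}\label{3.m}
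  m(t)\ge cL(t)^{-3/4}.
\end{equation}

{\em Step 4: Estimate of $\na u$.}
We use the interior gradient bound for scalar equations
\cite[Chapter V, Theorems 1.1 and 3.1]{LSU68} in the following form. Let $w$ be a
bounded classical solution to
$$
  \pa_tw=\diver(a_0(x,t,w)\na w)+a_1(x,t)(1+|\na w|^2)\quad\mbox{in }Q_1,
$$
where $a_0>0$ and the functions $a_0$, $1/a_0$, $\na_xa_0$, $\pa_wa_0$, $a_1$ are
continuous and bounded. Then $|\na w(0,0)|$ is bounded in terms of $d$ and these
bounds. No modulus of continuity in time enters the estimate.

Let $x_0\in\Omega$ and $T/2\le t_0<T$. We set
$$
  \frac1\ell=1+\frac2T+\frac{1}{m(t_0)}+\max_{\Omega\times[0,t_0]}|\na v|, \quad
  y=\frac{x-x_0}{\ell}, \quad t'=\frac{1}{\ell^2}\int_{t_0}^t\theta(x_0,\xi)d\xi.
$$
Since $t_0m(t_0)\ge\ell^2$, the cylinder $Q_1$ in the variables $(y,t')$
corresponds to times $0<t\le t_0$. The diffusivity of $u$ becomes
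$a_0=\Lambda_-(u,v(x,t))/\theta(x_0,t)$. We have $|\na_yv|\le1$. Moreover, on $\KK$,
$\Lambda_-$ and $\theta$ are comparable to $e^v$, and $\log\Lambda_-$ has bounded
derivatives in $(u,v)$. Hence, $a_0$ satisfies the above hypotheses for
$u_*\le u\le u^*$. Since $\ell\le m(t_0)$, \eqref{2.equ} turns into
$|\pa_{t'}u-a_0\Delta_yu|\le C(1+|\na_yu|^2)$. We infer that
$|\na u(x_0,t_0)|\le C/\ell$. By \eqref{3.m}, the contribution of $1/m$ can be
absorbed, and
\begin{equation}\label{3.L}
  L(t)\le C\Big(1+\max_{\Omega\times[0,t]}|\na v|\Big),\quad 0\le t<T.
\end{equation}

{\em Step 5: A doubling estimate.}
By \eqref{2.coef}, we can fix $q\ge2$ so large that
\begin{equation}\label{3.q}
  qA|\na v|^2-(B-\na p)\cdot\na v+h|\na\sigma|^2\ge cD^2.
\end{equation}
We regard the solution as a periodic function on $\R^d$. Let $x_0\in\R^d$,
$T/2\le t_0<T$, and $L=L(t_0)$, and denote by $M(r)$ the mean value of $e^{qv}$ over
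$(x_0,t_0)+Q_r$. We claim that there are constants $N$ and $C$ such that, if $L$ is
sufficiently large,
\begin{equation}\label{3.doub}
  M(R/L)\le CR^NM(1/L)\quad\mbox{for }1\le R\le L^{1/2}.
\end{equation}
This will exclude limit profiles of the type $e^{x_1+t}$ in Step 6.

Let $N>2q$, to be fixed below. We mark the dependence of constants on $N$ by an
index. Choose $r\in[L^{-1},L^{-1/2}]$ which maximizes $r^{-N}M(r)$. Since $M\le C$
and $M(1/L)\ge cL^{-q}$ by \eqref{3.m}, we have $(rL)^N\le CL^q$. For large $L$, this
gives $2r\le L^{-1/2}$ and therefore $M(2r)\le2^NM(r)$. We will show that
\begin{equation}\label{3.har}
  M(1/L)\ge c_N(rL)^{-N_0}M(r)
\end{equation}
with $N_0$ independent of $N$. If $N\ge N_0$, then \eqref{3.doub} follows, because
$M(R/L)\le R^N(rL)^{-N}M(r)$.

To prove \eqref{3.har}, we rescale $(x_0,t_0)+Q_r$ to $Q_1$ and set
$W=e^{qv}/M(r)$. In the new variables, $J=\na p+rnE$. As $r^2L\le1$, both
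$\pa_tn-\Delta p$ and the rescaled term $F$ are bounded, by \eqref{2.coef} and
\eqref{3.m}. Let $\phi$ be a cutoff function for $Q_1$ in $Q_2$. Then \eqref{2.eqv}
and \eqref{3.q} yield
$$
  \frac{d}{dt}\int nW\phi^2dx+c\int WD^2\phi^2dx
  \le-\int W(\na p+qA\na v)\cdot\na\phi^2dx+C\int_{B_2}Wdx.
$$
Since $|\na p+qA\na v|\le CD$ and $\int_{Q_2}W\le C_N$, the function $\sqrt W$ is
bounded in $L^\infty(-1,0;L^2(B_1))\cap L^2(-1,0;H^1(B_1))$. By the parabolic
Sobolev inequality, $\|W\|_{L^{1+2/d}(Q_1)}\le C_N$. The mean value of $W$ over $Q_1$
is one, so H\"older's inequality gives $|\{W\ge\frac12\}\cap Q_1|\ge c_N$.
Hence, there are $\eps=\eps_N\in(0,1)$ and $\mathcal{T}\subset(-1,-\eps)$ such that
\begin{equation}\label{3.set}
  |\mathcal{T}|\ge\eps, \quad |\{W(t)\ge\tfrac12\}\cap B_1|\ge\eps
  \quad\mbox{for }t\in\mathcal{T}.
\end{equation}

We propagate this information by means of the specific entropy
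$S=\gamma\sigma-\rho-(\gamma/q)\log M(r)$, which satisfies
$|S-(\gamma/q)\log W|\le C$. From \eqref{1.n} and \eqref{3.H} with $H=\log\theta$,
$$
  \pa_t(nS)\ge\diver(SJ+\kappa\na\sigma)+|J|^2/p+\kappa|\na\sigma|^2-C.
$$
For $-1<t<0$, we define, with integrals over $\R^d$,
$$
  \psi=\prod_{k=1}^d\frac{|t|^{-1/2}}{\cosh(x_k|t|^{-1/2})}, \quad
  \bar S=\frac{\int nS\psi\,dx}{\int n\psi\,dx}, \quad
  I=|t|\int(|J|^2+|\na\sigma|^2)\psi\,dx,
$$
and we define $\bar\sigma$, $\bar\rho$ in the same way as $\bar S$. The integral
$\int n\psi\,dx$ is comparable to one, and
\begin{equation}\label{3.S}
  \frac{d\bar S}{dt}\int n\psi\,dx\ge\frac{cI}{|t|}-C
  +\int(S-\bar S)(n\pa_t\psi-J\cdot\na\psi)dx-\int\kappa\na\sigma\cdot\na\psi\,dx.
\end{equation}
The weight satisfies $|t|^{1/2}|\na\psi|+|t||\Delta\psi|\le C\psi$ and
$|t||\pa_t\psi|\le C(1+|x||t|^{-1/2})\psi$. The Poincar\'e inequality for products
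of exponential weights gives $\int(\sigma-\bar\sigma)^2\psi\,dx\le CI$. We write
$S-\bar S=\gamma(\sigma-\bar\sigma)-(\rho-\bar\rho)$, where $|\rho-\bar\rho|\le C$.
The only product of two uncontrolled factors in the last two integrals of
\eqref{3.S} is removed by an integration by parts, since $p$ is bounded:
$$
  -\int(\sigma-\bar\sigma)\na p\cdot\na\psi\,dx
  =\int p\big(\na\sigma\cdot\na\psi+(\sigma-\bar\sigma)\Delta\psi\big)dx.
$$
By the Cauchy-Schwarz inequality, these two integrals are therefore bounded in
modulus by $C(1+\sqrt I)/|t|$. We arrive at
\begin{equation}\label{3.nash}
  |t|\frac{d\bar S}{dt}\ge c\int(S-\bar S)^2\psi\,dx-C_0,
\end{equation}
where $C_0$ does not depend on $N$.

On the sets in \eqref{3.set}, we have $S\ge-C_1$ and $\psi\ge c_N$. Thus, the function
$Y=-\bar S-C_1-C_0(t+1)/\eps$ satisfies
$Y'\le-c_N\mathbf{1}_{\mathcal{T}}\max\{Y,0\}^2$ on $(-1,-\eps)$. This forces
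$Y(-\eps)\le C_N$, whatever the initial value is. Integrating \eqref{3.nash} from
$-\eps$ to $t$, we find that
$$
  \bar S(t)\ge C_0\log|t|-C_N\quad\mbox{for }-\eps\le t<0.
$$
Let $\ell=1/(rL)\le1$. Since $|\na S|\le C/\ell$, we have $|S-\bar S|\le C$ on
$B_\ell\times(-\eps\ell^2,-\eps\ell^2/2)$. On this set,
$W\ge c_N\ell^{N_0}$ with $N_0=2qC_0/\gamma$. This proves \eqref{3.har}.

{\em Step 6: Estimate of $\na v$.}
Suppose that $L(t)\to\infty$ as $t\to T$. By \eqref{3.L}, there are points
$(x_k,t_k)$ such that $L_k=L(t_k)\to\infty$ and $|\na v(x_k,t_k)|\ge cL_k$. We write
$n_k(x,t)=n(x_k+x/L_k,t_k+t/L_k^2)$ for $t\le0$, and similarly $\theta_k$, $p_k$,
$\rho_k$, $\sigma_k$, and $v_k$. Then $|\na\rho_k|+|\na\sigma_k|\le1$. By
\eqref{2.eqv}, \eqref{2.coef}, and \eqref{3.m},
$$
  \pa_tn_k=\diver J_k, \quad J_k=\na p_k+O(1/L_k), \quad
  \pa_tv_k=\Lambda_+\Delta v_k+O(1),
$$
where $c\le\Lambda_+\le C$ and $|\na\Lambda_+|\le C$. By \eqref{3.time}, $n_k$ and
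$v_k$ are uniformly H\"older continuous, and so is $\Lambda_+$. The interior
$W^{2,1}_q$ estimates show that, along a subsequence,
$$
  n_k\to n_\infty, \quad v_k-v_k(0,0)\to v_\infty, \quad \na v_k\to\na v_\infty
$$
locally uniformly in $\R^d\times(-\infty,0]$. In particular,
$\na v_\infty(0,0)\ne0$. We may assume that $\eps_k=\theta_k(0,0)$ converges.

If $\lim\eps_k>0$, then $(\rho_k,\sigma_k)$ is locally bounded, and the system is
locally uniformly parabolic. By the interior estimates for systems, a subsequence
converges to a smooth positive solution to \eqref{1.free}. This solution satisfies
the assumptions of Theorem \ref{thm.liou} and is not constant, which is a
contradiction.

If $\eps_k\to0$, then $\theta_k$, $J_k$, and $v_k-\sigma_k$ tend to zero locally
uniformly. Hence, $n_\infty$ does not depend on $t$, and
$\theta_k/\eps_k\to w:=e^{v_\infty}$, with locally bounded gradients. We divide the
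rescaled equation \eqref{1.t} by $\eps_k$. The source terms are of order
$1/(L_k\eps_k)\le CL_k^{-1/4}$. In the limit, $w$ is a positive weak solution to
\begin{equation}\label{3.lin}
  \gamma n_\infty(x)\pa_tw=\diver\big(\kappa(n_\infty(x),0)\na w\big)
  \quad\mbox{in }\R^d\times(-\infty,0].
\end{equation}
By \eqref{3.doub}, $\int_{Q_R}w^2$ grows at most polynomially in $R$. We now argue
as in \cite{CoMi21,LiZh19}. Testing \eqref{3.lin} with $\phi^2w$ and
$\phi^2\pa_tw$ for cutoff functions $\phi$ gives
$\int_{Q_R}(\pa_tw)^2\le CR^{-4}\int_{Q_{2R}}w^2$. Since the coefficients do not
depend on time, $\pa_tw$ is again a solution. Iterating and letting $R\to\infty$, we
see that $w$ is a polynomial in $t$.

The coefficients of \eqref{3.lin} lie between two positive constants. Thus, every
nonnegative solution $\tilde w$ satisfies the Harnack inequality
$\sup_{B_R(x)}\tilde w(\cdot,-R^2)\le C\tilde w(x,0)$ for all $x$ and $R$
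\cite{Sal92}. In particular, the polynomial $w(x,\cdot)$ is bounded on
$(-\infty,0]$, so $w$ does not depend on $t$. The same inequality for $w-\inf w$
shows that $w$ is constant. This contradicts $\na v_\infty(0,0)\ne0$.

Consequently, $L$ is bounded on $[0,T)$. By Step 2 and \eqref{3.m}, so are $\rho$
and $\sigma$. In view of Step 1, this contradicts $T<\infty$ and finishes the proof.
\qed


\section{Proof of Theorem \ref{thm.liou}}\label{sec.liou}

The solution takes values in a rectangle $\KK$. We work with $U=(p,\theta)$, since
the dissipation controls $\na U$ even at small temperatures. For a constant state
$\bar U=(\bar p,\bar\theta)\in[\delta,1/\delta]^2$, we set
$\bar n=\bar p/\bar\theta$ and
$$
  \mathcal{E}(R,\bar U)=\frac{1}{|Q_R|}\int_{Q_R}|U-\bar U|^2dxdt.
$$
The identity
\begin{equation}\label{4.id}
  \bar\theta(n-\bar n)+n(\theta-\bar\theta)=p-\bar p
\end{equation}
shows that $|U-\bar U|$ is comparable to $|n-\bar n|+|p-\bar p|$, with constants
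depending on $\delta$.

{\em Step 1: A Caccioppoli inequality.}
Let $\eps=\kappa_*/n^*$, let $H''(\theta)=1/(\theta(\theta+\eps))$, and define
$\eta(n,p)=n\log n+\gamma nH(p/n)$. The Hessian of $\eta$ is positive definite.
Unlike the physical entropy, $\eta$ is continuous up to $p=0$. Therefore, the
relative entropy
$$
  \eta(n,p)-\eta(\bar n,\bar p)-\eta'(\bar n,\bar p)\cdot(n-\bar n,p-\bar p)
$$
is comparable to $|U-\bar U|^2$ on $\KK$. Since $H'$ has only a logarithmic
singularity,
$$
  |\eta'(n,p)-\eta'(\bar n,\bar p)|\le C_\delta\theta^{-1/2}|U-\bar U|.
$$
We have $\eta_n=1+\rho+\gamma(H-\theta H')$ and $\eta_p=\gamma H'$. The dissipation
of $\eta$ along \eqref{1.free} equals
$$
  \na\eta_n\cdot\na p+\na H'\cdot\big(\tfrac52\theta\na p+\kappa\na\theta\big)
  =\frac{|\na p|^2}{p}-\frac{\eps\na p\cdot\na\sigma}{\theta+\eps}
  +\frac{\kappa\theta|\na\sigma|^2}{\theta+\eps}\ge\frac c\theta|\na U|^2,
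$$
by Young's inequality and $n\eps\le\kappa$. Both fluxes in \eqref{1.free} are
bounded by $C|\na U|$. We multiply the balance of the relative entropy by the square
of a cutoff function and absorb the flux terms into the dissipation. This gives
\begin{equation}\label{4.cac}
  \sup_{-R^2/4<t\le0}\int_{B_{R/2}}|U-\bar U|^2dx+\int_{Q_{R/2}}|\na U|^2dxdt
  \le C_\delta R^d\mathcal{E}(R,\bar U).
\end{equation}

{\em Step 2: Decay of the excess.}
We claim that there are $\nu\in(0,\frac18)$ and $\eps_0>0$, depending on $\delta$,
such that for all $R>0$ and $\bar U\in[\delta,1/\delta]^2$,
\begin{equation}\label{4.dec}
  \mathcal{E}(R,\bar U)\le\eps_0\quad\mbox{implies that}\quad
  \mathcal{E}(\nu R,\bar U')\le\tfrac14\mathcal{E}(R,\bar U),
\end{equation}
where $\bar U'$ is the mean value of $U$ over $Q_{\nu R}$.

Suppose that, for a given $\nu$, no such $\eps_0$ exists. After rescaling to $R=1$,
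there are solutions $U_k$ and states $\bar U_k\to\bar U$ which violate the
conclusion and have excess $\eps_k^2\to0$. By \eqref{4.cac},
$Z_k=(U_k-\bar U_k)/\eps_k$ is bounded in $L^{2+4/d}(Q_{1/2})$, and $\na Z_k$ is
bounded in $L^2(Q_{1/2})$. Let $Y_k=(n_k-\bar n_k,p_k-\bar p_k)/\eps_k$, and let
$\mathbb{L}_k$ be the Jacobian matrix of $(p,\theta)\mapsto(n,p)$ at $\bar U_k$.
By \eqref{4.id},
$$
  |Y_k-\mathbb{L}_kZ_k|\le C_\delta\min\{|Z_k|,\eps_k|Z_k|^2\}\to0
  \quad\mbox{in }L^2(Q_{1/2}).
$$
By \eqref{1.free}, $\pa_tY_k$ is the divergence of a sequence bounded in
$L^2(Q_{1/2})$. Thus, the spatial mollifications of $Y_k$ at a fixed small scale
$\ell$ are relatively compact in $L^2(Q_{1/4})$, and they differ from
$\mathbb{L}_kZ_k$ by $O(\ell)+o(1)$. Hence, a subsequence of $Z_k$ converges strongly
in $L^2(Q_{1/4})$.

The limit $Z$ solves the linearization of \eqref{1.free} at $\bar U$. By
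\eqref{2.diag}, this system decouples into two heat equations with diffusivities
$\Lambda_\pm(\bar U)$. So the mean square oscillation of $Z$ on $Q_\nu$ is at most
$C_\delta\nu^2$. This is a contradiction if $C_\delta\nu^2<\frac14$, and
\eqref{4.dec} follows.

Now let $\bar U\in[2\delta,1/(2\delta)]^2$ and let $\mathcal{E}(R,\bar U)$ be
sufficiently small. Then \eqref{4.dec} can be iterated. Indeed, the $k$th step
changes the reference state by at most $C_\delta2^{-k}\mathcal{E}(R,\bar U)^{1/2}$,
so the states remain in $[\delta,1/\delta]^2$. We obtain
\begin{equation}\label{4.it}
  \inf_{U'\in\R^2}\mathcal{E}(r,U')\le C_\delta\mathcal{E}(R,\bar U)
  \quad\mbox{for all }0<r\le R.
\end{equation}

{\em Step 3: Behavior at large scales.}
Dividing \eqref{2.eqv} by $n$ and using \eqref{2.coef}, we find that
$$
  \pa_tv=\diver(\Lambda_+\na v)+\tilde B\cdot\na v-\frac hn|\na\sigma|^2,
  \quad |\tilde B|\le Ce^{-v}D.
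$$
Let $\Phi(v)=\exp(-qe^{-2v})\in(0,1)$, so that $\Phi''=(2qe^{-2v}-2)\Phi'$. As $v$ is
bounded from above, Young's inequality shows that, for sufficiently large $q$,
$$
  \pa_t\Phi(v)-\diver(\Lambda_+\na\Phi(v))\le-c\Phi'(v)D^2.
$$
The left-hand side is a bounded function. Let $P(x,t)$, $t<0$, be the fundamental
solution of the adjoint operator with pole at the origin. It has unit mass. Since
$c\le\Lambda_+\le C$, Aronson's estimates \cite{Aro68} state that
$$
  c|t|^{-d/2}e^{-C|x|^2/|t|}\le P(x,t)\le C|t|^{-d/2}e^{-c|x|^2/|t|}.
$$
The representation formula for bounded solutions yields, for all $t<0$,
\begin{equation}\label{4.rep}
  \Phi(v(0,0))+c\int_t^0\int_{\R^d}P\Phi'(v)D^2dxdt'
  \le\int_{\R^d}P(x,t)\Phi(v(x,t))dx\le1.
\end{equation}

Set $U_R(x,t)=U(Rx,R^2t)$, and define $n_R$ likewise. We draw two conclusions from
\eqref{4.rep}. First, $\Phi(v(0,0))>0$, and $\Phi(v)\to0$ as $\theta\to0$. By the
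upper bound for $P$, there are $\delta_1>0$ and $R_1\ge1$ such that
\begin{equation}\label{4.warm}
  |\{\theta_R(t)\ge2\delta_1\}\cap B_{R_1}|\ge\delta_1|t|^{d/2}
  \quad\mbox{for }-1<t<0,\ R>0.
\end{equation}
Second, the double integral in \eqref{4.rep} converges as $t\to-\infty$, and
$\Phi'(v)D^2\ge c|\na U|^2$ on $\{\theta\ge\delta_1\}$. By the lower bound for $P$,
for every cylinder $Q'=B_{R_1}\times(-1,-\eps')$ with $\eps'>0$,
\begin{equation}\label{4.small}
  \int_{Q'\cap\{\theta_R\ge\delta_1\}}|\na U_R|^2dxdt\to0\quad\mbox{as }R\to\infty.
\end{equation}

The function $\min\{\delta_1,\max\{0,2\delta_1-\theta_R\}\}$ vanishes on the sets in
\eqref{4.warm}, and its gradient tends to zero in $L^2(Q')$. By the Poincar\'e
inequality, the function itself tends to zero in $L^2(Q')$. Since $\eps'$ is
arbitrary, $|\{\theta_R<\delta_1\}\cap Q_1|\to0$. Moreover, $\na U_R$ is bounded in
$L^2(Q_1)$ by \eqref{4.cac}. Together with \eqref{4.small}, this shows that
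$\na U_R\to0$ in $L^1(Q_1)$.

Hence, $U_R$ differs from a function of $t$ by $o(1)$ in $L^1(Q_1)$. The same holds
for $n_R$, which equals $p_R/\max\{\theta_R,\delta_1\}$ outside a set of vanishing
measure. Let $\phi\in C_c^\infty(B_1)$ have unit integral. Then
$$
  (n_R,p_R)-\int(n_R,p_R)\phi\,dx\to0\quad\mbox{in }L^1(Q_1),
$$
and by \eqref{1.free}, the time derivative of the integral tends to zero in
$L^1(-1,0)$. Thus, along a sequence $R_k\to\infty$, the bounded functions $U_{R_k}$
converge in $L^2(Q_1)$ to a constant $\bar U$, where $\bar\theta\ge\delta_1$ and
$\bar p\ge n_*\delta_1$. In other words, $\mathcal{E}(R_k,\bar U)\to0$. By
\eqref{4.it}, $U$ is constant on every cylinder $Q_r$, which proves the theorem.
\qed


\end{document}
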